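\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}

\title[Fractional micropolar equations]{A sharp uniqueness threshold and global regularity for the three-dimensional fractional micropolar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

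\begin{document}

\begin{abstract}
Wang, Wu and Ye proved that the 3D micropolar equations with dissipations $(-\Delta)^\alpha u$ and $(-\Delta)^\beta w$ are globally regular for $H^s$ data, $s>\frac52$, when $\alpha\ge\frac54$, $\beta\ge0$ and $\alpha+\beta\ge\frac74$. We show that, for $\alpha\ge\frac54$, the condition $\alpha+\beta\ge\frac74$ is necessary and sufficient for uniqueness in the energy class with forces in $L^1_tL^2_x$. If it holds, all $L^2$ data generate unique global solutions, which become smooth at once when $\beta>0$ and there is no force. If it fails, there are two forced solutions that start from rest and satisfy the energy equality. We also prove global regularity when both dissipations are weakened, by a full logarithm in total. The earlier result allowed half a logarithm, in the velocity equation only.
\end{abstract}
\maketitle

\section{Introduction}

Eringen's micropolar equations \cite{Er} describe a viscous fluid whose particles carry their own spin. They couple the Navier--Stokes equations for the velocity $u$ to an equation for the microrotation $w$. Global weak solutions and local strong solutions are classical \cite{GR,Lu}, and in two dimensions either of the two Laplacians suffices for global regularity \cite{DZ,DLW}. We ask how much dissipation is needed in three dimensions, and consider
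\begin{equation}\label{MP}
\left\{\begin{aligned}
&\partial_tu+u\cdot\na u+\Lambda^{2\alpha}u+\na p=\na\times w+f,\qquad x\in\R^3,\ t>0,\\
&\partial_tw+u\cdot\na w+2w+\Lambda^{2\beta}w=\na\times u+\na\na\cdot w+h,\\
&\na\cdot u=0,\qquad (u,w)|_{t=0}=(u_0,w_0).
\end{aligned}\right.
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, and $f$ and $h$ are a given force and torque. The viscosities are normalized as in \cite{WWY}, and the term $\Lambda^{2\beta}w$ is omitted when $\beta=0$.

Wang, Wu and Ye \cite[Theorem 1.1]{WWY} proved that the unforced system has a unique global regular solution for data in $H^s$, $s>\frac52$, provided
\begin{equation}\label{range}
\alpha\ge\tfrac54,\qquad\beta\ge0,\qquad\alpha+\beta\ge\tfrac74 .
\end{equation}
They also obtained logarithmic refinements, and suggested on the basis of their estimates that the last inequality is sharp. Ben Said and Wu \cite{BW} constructed unique local solutions for data in Besov spaces. We know of no later improvement of the global results in \cite{WWY}.

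More is known for related systems. For the Navier--Stokes equations, $\alpha\ge\frac54$ is Lions' condition \cite{Li}. Tao \cite{Tao} allowed the symbol $|\xi|^{5/2}/g^2(|\xi|)$ with $\int^\infty dr/(rg^4)=\infty$. Barbato, Morandin and Romito \cite{BMR} replaced $g^4$ by $g^2$, also for Leray-$\alpha$ models. For the Boussinesq equations with $\alpha\ge\frac54$, weak solutions with $L^2$ data are unique \cite{BJQW}. In the opposite direction, Vishik \cite{Vi} and Albritton, Bru\'e and Colombo \cite{ABC} turned linear instability into non-uniqueness for the forced Euler and Navier--Stokes equations; see \cite{MS} for sharp results on dissipative active scalars.

By a \emph{weak solution} of \eqref{MP} on $[0,T]$ we mean a distributional solution, weakly continuous in $L^2$, such that
\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^\alpha),\qquad w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^\beta).
\]
Our first result removes the smoothness assumption on the data in the whole range \eqref{range}.

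\begin{thm}\label{T1}
Assume \eqref{range} and let $T>0$. For all $(u_0,w_0)\in L^2(\R^3)$ with $\na\cdot u_0=0$ and all $f,h\in L^1(0,T;L^2)$, the system \eqref{MP} has exactly one weak solution on $[0,T]$. If $\beta>0$ and $f=h=0$, then $(u,w)\in L^\infty(t_0,T;H^m)$ for all $t_0>0$ and $m\ge0$.
\end{thm}

The second result shows that the condition on $\alpha+\beta$ in Theorem \ref{T1} is optimal.

\begin{thm}\label{T2}
Assume $\alpha\ge\frac54$, $\beta\ge0$ and $\alpha+\beta<\frac74$, and put $s_c=\frac72-2\alpha-2\beta>0$. There exist $T>0$ and
\[
f,h\in\bigcap_{r<s_c}L^1(0,T;H^r)
\]
such that \eqref{MP} has two different weak solutions with $u_0=w_0=0$. Both belong to $C([0,T];L^2)$ and to $L^\infty(t_0,T;H^3)$ for all $t_0>0$, and both satisfy the energy equality.
\end{thm}

\begin{rem}
For $\alpha\ge\frac54$ the forced Navier--Stokes equations have unique weak solutions. The non-uniqueness is therefore caused by the microrotation, and it cannot be obtained by embedding the solutions of \cite{ABC}.
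\end{rem}

For smooth data the dissipation can be taken slightly below the threshold. Consider
\begin{equation}\label{LMP}
\left\{\begin{aligned}
&\partial_tu+u\cdot\na u+\cL_1^2u+\na p=\na\times w,\\
&\partial_tw+u\cdot\na w+2w+\cL_2^2w=\na\times u+\na\na\cdot w,\\
&\na\cdot u=0,\qquad (u,w)|_{t=0}=(u_0,w_0),
\end{aligned}\right.
\end{equation}
where $\cL_1$ and $\cL_2$ have the symbols $|\xi|^\alpha/g_1(|\xi|)$ and $|\xi|^\beta/g_2(|\xi|)$.

\begin{thm}\label{T3}
Assume \eqref{range} with $\beta>0$. Let $g_1,g_2\ge1$ be non-decreasing, with $g_i(r)=O(r^\ve)$ as $r\to\infty$ for every $\ve>0$, and suppose that
\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{r\,g_1^2(r)\,g_2^2(r)}=\infty .
\end{equation}
If $(u_0,w_0)\in H^s(\R^3)$, $s>\frac52$, and $\na\cdot u_0=0$, then \eqref{LMP} has a unique global solution such that, for all $T>0$,
\[
(u,w)\in C([0,T];H^s),\qquad(\cL_1u,\cL_2w)\in L^2(0,T;H^s).
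\]
\end{thm}

\begin{rem}
Theorem 1.3 of \cite{WWY} requires $g_2=1$ and $\int^\infty dr/(rg_1^4)=\infty$. Its proof also uses the growth bound on $g_1$. For $g_i^2=\ln^{p_i}(e+r)$, it covers $p_1\le\frac12$ and $p_2=0$, whereas Theorem \ref{T3} covers $p_1+p_2\le1$. When $\alpha=\frac54$ and $g_2=1$, \eqref{osg} is the condition obtained in \cite{BMR} for the Navier--Stokes equations alone.
\end{rem}

\begin{rem}
Theorem \ref{T2} uses forces that are singular at $t=0$. We do not decide whether unforced smooth solutions can blow up when $\alpha\ge\frac54$ and $\alpha+\beta<\frac74$. Nor do we improve the logarithmic condition of \cite[Theorem 1.2]{WWY} for $\beta=0$.
\end{rem}

We outline the proofs. At small scales $u$ is close to $\Lambda^{-2\alpha}\na\times w$, so it is $2\alpha-1$ derivatives smoother than $w$. For Theorem \ref{T1} we exploit this gain by estimating the difference of two solutions in $H^{-1/4}\times H^{-1}$. The logarithmic losses at the two ends of the line $\alpha+\beta=\frac74$ are handled by Yudovich's argument \cite{Yu}, as in \cite{BJQW}.

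For Theorem \ref{T2}, observe that at small scales $\na\na\cdot w$ acts as a pressure. This leads to the model
\begin{equation}\label{model}
\partial_tw+\PP(u\cdot\na w)=0,\qquad u=\Lambda^{-2\alpha}\na\times w,
\end{equation}
where $\PP$ is the Leray projection. The main step is to find a profile that is linearly unstable for \eqref{model}. We use two rapidly oscillating helical wave packets that travel relative to the fluid. This mechanism is a version of the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. We then switch the profile on at a sequence of scales tending to zero, and construct a nonzero solution of the linearization of \eqref{MP} that vanishes at $t=0$. Adding and subtracting it gives two solutions with the same forces. This last device is due to Golovkin and was revived by Dolce and Mescolini \cite{DM}.

For Theorem \ref{T3} we replace the recursion over dyadic shells in \cite{BMR} by an energy estimate with a frequency weight adapted to the data. The weight increases so slowly that its commutator with $u\cdot\na$ is absorbed by the dissipation. Condition \eqref{osg} guarantees that it still grows like a power at infinity.

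Sections \ref{s2}, \ref{s3} and \ref{s4} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively. Appendix \ref{aA} contains the dyadic notation and two Sobolev estimates. Appendix \ref{aB} gives the local theory for \eqref{LMP}.

\section{The proof of Theorem \ref{T1}}\label{s2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\na\cdot(a\otimes b)=\partial_i(a_ib)$. Under \eqref{range}, set
\begin{equation}\label{ab0}
\beta_0=\min\{\beta,\tfrac12\},\qquad\alpha_0=\tfrac74-\beta_0 ,
\end{equation}
so that $\frac54\le\alpha_0\le\alpha$ and $0\le\beta_0\le\beta$. Regular solutions satisfy the energy equality
\begin{multline}\label{en}
\frac12\frac d{dt}(\|u\|^2+\|w\|^2)+\|\Lambda^\alpha u\|^2+\|\Lambda^\beta w\|^2+2\|w\|^2+\|\na\cdot w\|^2\\
=2(\na\times u,w)+(f,u)+(h,w).
\end{multline}
We first show that the velocity of a weak solution is better than \eqref{en} indicates.

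\begin{lemma}\label{L21}
Assume \eqref{range} and $f,h\in L^1(0,T;L^2)$. The velocity of a weak solution splits as $u=u_1+u_2$, where $u_1\in L^2(0,T;H^{5/2-\beta_0})$ and, for all integers $N\ge1$,
\begin{equation}\label{u2}
\int_0^T\|\na S_Nu_2\|_{L^\infty}dt\le C\sqrt N,\qquad\int_0^T\|\na(I-S_N)u_2\|\,dt\le C2^{-N}.
\end{equation}
If $\beta_0=0$, one can take $u_1=0$.
\end{lemma}

\begin{proof}
Let $u_1=\int_0^te^{-(t-\tau)\Lambda^{2\alpha}}\na\times w\,d\tau$. Young's inequality in time gives
\[
\|\widehat u_1(\xi)\|_{L^2_t}\le C\jb\xi^{1-2\alpha_0}\|\widehat w(\xi)\|_{L^2_t}.
\]
Since $\beta_0+2\alpha_0-1=\frac52-\beta_0$, this proves the claim for $u_1$.

The remainder solves $\partial_tu_2+\Lambda^{2\alpha}u_2=F:=\PP(f-u\cdot\na u)$ with datum $u_0$. We have $F\in L^1L^2$, because $\|u\cdot\na u\|\le C\|u\|_{H^{5/4}}^2$. Thus
\[
2^{5j/2}\|\Delta_ju_2\|_{L^1L^2}\le C\big(\|\Delta_ju_0\|+\|\Delta_jF\|_{L^1L^2}\big),
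\]
and the right side is in $\ell^2$ by Minkowski's inequality. Bernstein's inequality now yields \eqref{u2}. If $\beta_0=0$, the same $\ell^2$ bound holds for $u_1\in L^2H^{5/2}$, so $u_1$ can be included in $u_2$.
\end{proof}

\begin{lemma}\label{L22}
Assume \eqref{range}. Two weak solutions $(u,w)$ and $(u^*,w^*)$ with the same data and the same $f,h\in L^1(0,T;L^2)$ coincide.
\end{lemma}

\begin{proof}
Let $v=u-u^*$, $z=w-w^*$ and $Z=(1-\Delta)^{-1}z$. Then
\begin{align*}
\partial_tv+\Lambda^{2\alpha}v&=\na\times z-\PP\na\cdot(u\otimes v+v\otimes u^*),\\
\partial_tz+2z+\Lambda^{2\beta}z-\na\na\cdot z&=\na\times v-\na\cdot(u\otimes z+v\otimes w^*).
\end{align*}
Here $\partial_tv\in L^1L^2+L^2H^{-\alpha}$ and $\partial_tz\in L^2H^{-2-\beta}$, while $Z\in L^\infty H^2\cap L^2H^{2+\beta}$. We may therefore test with $(1-\Delta)^{-1/4}v$ and with $Z$.

By \eqref{prod}, $H^{5/4}\cdot H^{-1/4}\subset H^{-1/2}$. Since $\alpha_0-\frac14=\frac32-\beta_0\ge1$, the first equation gives
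\begin{equation}\label{dv}
\frac d{dt}\|v\|_{H^{-1/4}}^2+c\|v\|^2_{H^{3/2-\beta_0}}\le C\big(1+\|(u,u^*)\|_{H^{5/4}}^2\big)\|v\|^2_{H^{-1/4}}+C\|z\|^2_{H^{\beta_0-1}}.
\end{equation}
For the second we use $(u\cdot\na Z,Z-\Delta Z)=\sum_k(\partial_ku\cdot\na Z,\partial_kZ)$ and obtain
\begin{equation}\label{dz}
\frac12\frac d{dt}\|z\|_{H^{-1}}^2+c\|z\|^2_{H^{\beta_0-1}}\le\|v\|\|z\|_{H^{-1}}+I_1+I_2,
\end{equation}
where $I_1=\int|\na u||\na Z|^2dx$ and $I_2=\int|v||w^*||\na Z|\,dx$.

Note that $\na Z\in L^\infty L^4$. By Lemma \ref{L21} and \eqref{prod},
\[
I_1\le C\|u_1\|_{H^{5/2-\beta_0}}\|z\|_{H^{\beta_0-1}}\|z\|_{H^{-1}}+\|\na S_Nu_2\|_{L^\infty}\|z\|^2_{H^{-1}}+C\|\na(I-S_N)u_2\|.
\]
If $\beta_0>0$, then $I_2\le C\|v\|_{H^{3/2-\beta_0}}\|w^*\|_{H^{\beta_0}}\|z\|_{H^{-1}}$. If $\beta_0=0$, then $v\in L^2H^{7/4}$. In this case we estimate $S_Nv$ in $L^\infty$ and $(I-S_N)v$ in $L^4$, which gives
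\[
I_2\le C\sqrt N\|v\|_{H^{3/2}}\|z\|_{H^{-1}}+C2^{-N}\|v\|_{H^{7/4}}.
\]

Put $Y=\|v\|^2_{H^{-1/4}}+K\|z\|^2_{H^{-1}}$, with $K$ so large that the last term of \eqref{dv} is absorbed. In both cases Young's inequality leads to
\[
Y'\le(a_N+C_0N)Y+e_N,\qquad\|a_N\|_{L^1(0,T)}\le C\sqrt N,\qquad\|e_N\|_{L^1(0,T)}\le C2^{-N},
\]
with constants independent of $N$. Hence $Y(t)\le C2^{-N}e^{C\sqrt N+C_0Nt}$. Letting $N\to\infty$, we find $Y=0$ on $[0,1/(2C_0)]$. Finitely many repetitions cover $[0,T]$.
\end{proof}

The next estimate is stated with a small loss $\ve$, which will be needed in Section \ref{s4}.

\begin{lemma}\label{L23}
Let $\beta_0>0$, $0\le\ve\le\beta_0/100$ and $f=h=0$. Replace $\Lambda^{2\alpha}$ and $\Lambda^{2\beta}$ in \eqref{MP} by multipliers with radial symbols $m_1,m_2\ge0$ of polynomial growth, such that
\[
1+m_1\ge c\jb\xi^{2(\alpha_0-\ve)},\qquad 1+m_2\ge c\jb\xi^{2(\beta_0-\ve)}.
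\]
For $s\ge0$ and a large constant $K$, put
\[
E_s=\|u\|^2_{H^{s+3/4-2\ve}}+K\|w\|^2_{H^s},\qquad D_s=\|u\|^2_{H^{s+5/2-\beta_0-3\ve}}+\|w\|^2_{H^{s+\beta_0-\ve}}.
\]
Then smooth solutions and Friedrichs approximations satisfy $E_s'+cD_s\le C\Gamma_sE_s$, where
\[
\Gamma_0=1+\|u\|^2_{H^{5/4+\ve}},\qquad\Gamma_s=1+\|u\|^2_{H^{5/2-\beta_0+\ve}}+\|w\|^2_{H^{\beta_0+3\ve}}\quad(s>0).
\]
\end{lemma}

\begin{proof}
Let $s'=s+\frac34-2\ve$. We take the energy identities for $u$ in $H^{s'}$ and for $w$ in $H^s$. The term
\[
|(\na\times w,u)_{H^{s'}}|\le\|w\|_{H^{s+\beta_0-\ve}}\|u\|_{H^{s+5/2-\beta_0-3\ve}}
\]
is absorbed by the dissipation once $K$ is large.

Each remaining term is at most $C(\Gamma_sE_sD_s)^{1/2}$. This is clear for $(\na\times u,w)_{H^s}$. For $(u\cdot\na u,u)_{H^{s'}}$ it follows from Lemma \ref{LA} with $p=q=\frac54-\ve$. The term $(u\cdot\na w,w)_{H^s}$ vanishes if $s=0$. If $s>0$, apply Lemma \ref{LA} with $p=\beta_0-\ve$ and $q=\frac52-\beta_0-3\ve$. Young's inequality finishes the proof.
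\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The Friedrichs approximations, obtained by a sharp frequency cutoff, satisfy \eqref{en}. Since $\alpha>1$, Gronwall's inequality bounds them in the energy class. By the Aubin--Lions lemma, a subsequence of the velocities converges strongly in $L^2_{\rm loc}$. This suffices to pass to the limit in $u\otimes u$ and $u\otimes w$. So a weak solution exists, and it is unique by Lemma \ref{L22}.

Let $\beta>0$ and $f=h=0$, and take $\ve=0$ in Lemma \ref{L23}. Suppose that $E_s(t_1)<\infty$, and restart the approximation at $t_1$. The energy bound controls $\int\Gamma_0$. This controls $\int D_0$, hence $\int\Gamma_s$, and hence $\sup E_s+\int D_s$ on $[t_1,T]$. By uniqueness these bounds hold for our solution. In particular $E_{s+\beta_0}$ is finite at almost every later time. Since $E_0$ is finite at almost every time, induction proves the last assertion.
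\end{proof}

\section{The proof of Theorem \ref{T2}}\label{s3}

In this section $\frac54\le\alpha<\frac74$ and $0\le\beta<\frac74-\alpha\le\frac12$. Put
\[
\cS=\Lambda^{-2\alpha}\na\times,\qquad\cH=L^2\cap\dot H^{-1},\qquad\|z\|_\cH=\|z\|+\|\Lambda^{-1}z\|.
\]
The subscript $\sigma$ denotes divergence-free fields. The symbol $|\xi|^{2-2\alpha}$ is locally square integrable and tends to zero at infinity. This has two consequences. First,
\begin{equation}\label{Sdiv}
\|\cS\na\cdot F\|\le C\|F\|_{L^1\cap L^2}.
\end{equation}
Second, if $\varphi$ is a Schwartz function, then $\varphi\Lambda^{2-2\alpha}$ is a norm limit of Hilbert--Schmidt operators on $L^2$. It is therefore compact, and so is $\varphi\cS:\cH\to L^2$.

Given a divergence-free profile $W$ and a vector $V\in\R^3$, write $U=\cS W$ and
\[
\cT z=\PP\na\cdot(U\otimes z),\qquad\cM v=\PP\na\cdot(v\otimes W),\qquad\cL=V\cdot\na-\cT-\cM\cS .
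\]
Thus $\cL$ is the linearization of \eqref{model} at $W$, in a frame moving with velocity $V$. Our $W$ and $U$ will be Schwartz functions. By Friedrichs' commutator lemma, $\cL_0=V\cdot\na-\cT$ is then skew-adjoint on $L^2_\sigma$ with its maximal domain, and $H^\infty_\sigma$ is a core.

\begin{lemma}\label{L31}
There are $V\in\R^3$ and a real divergence-free $W$ with $\widehat W\in C_c^\infty(\R^3\setminus\{0\})$ such that $\|\na U\|_{L^\infty}\le\frac1{20}$ and $\cL$ has an eigenvalue with real part larger than $1$ on the complexification of $\cH_\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1. The limit operator.} Let $\psi\ne0$ be a real function whose Fourier transform is smooth and supported in the unit ball. Let $k_1=(1,0,0)$ and $k_2=(\cos\vartheta,\sin\vartheta,0)$, with $\vartheta>0$ small. Define a compact operator $Q=Q_1Q_2$ on $L^2_\sigma$ by
\[
Q_2v=(\psi\,k_1\cdot v,\ \psi\,k_2\cdot v),\qquad Q_1(\varphi_1,\varphi_2)=2\sum_{j=1}^2\cS\big(k_j\,(k_j\cdot\na)(\psi\varphi_j)\big).
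\]
Since $k_i\cdot\na\times(k_j\varphi)=(k_j\times k_i)\cdot\na\varphi$, we have
\[
Q_2Q_1=2\sin\vartheta\begin{pmatrix}0&-B_2\\B_1&0\end{pmatrix},\qquad B_j=\psi\,\partial_3(k_j\cdot\na)\Lambda^{-2\alpha}\psi .
\]
The operator $B_1$ is compact and self-adjoint. It is nonzero, because the analytic function $\psi$ vanishes only on a null set. As $\vartheta\to0$, $B_2B_1\to B_1^2$ in norm, so we can fix $\vartheta$ for which $B_2B_1$ has a nonzero eigenvalue. Then $Q_2Q_1$, and hence $Q$, has an eigenvalue $\kappa\ne0$.

Multiplying $\psi$ by a constant, we make $|\kappa|$ so large that
\begin{equation}\label{cubic}
\lambda_0^3+\lambda_0=\kappa\quad\text{for some $\lambda_0$ with }\operatorname{Re}\lambda_0>2 .
\end{equation}
This is possible because the three roots are asymptotic to the cube roots of $\kappa$.

\emph{Step 2. The profile.} Choose unit vectors $b_j\in\mathbb C^3$ with $ik_j\times b_j=b_j$. They satisfy
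\begin{equation}\label{hel}
k_j\cdot b_j=0,\qquad b_j\otimes\bar b_j+\bar b_j\otimes b_j=I-k_j\otimes k_j .
\end{equation}
Choose $V_0$ with $V_0\cdot k_1=V_0\cdot k_2=1$. For large $R$ put $\eta=R^{1-\alpha}$ and
\[
e_j=b_je^{iRk_j\cdot x},\qquad W=\eta^{-1}\,\PP\sum_{j=1}^2\psi\,(e_j+\bar e_j),\qquad V=R^{-1}V_0 .
\]
The Fourier supports of $W$ and $U$ lie within distance $1$ of the points $\pm Rk_j$. Hence, in $L^2\cap L^\infty$,
\begin{equation}\label{sizes}
W=O(\eta^{-1}),\qquad\na W=O(R^\alpha),\qquad U=O(R^{-\alpha}),\qquad\na U=O(\eta).
\end{equation}
In particular $\|\na U\|_{L^\infty}\le\frac1{20}$ for large $R$.

\emph{Step 3. Reduction to low frequencies.} For $\operatorname{Re}\lambda\ge1$ let
\[
\cG=(\lambda-\cL_0)^{-1},\qquad\cG_0=(\lambda-V\cdot\na)^{-1},\qquad\cK=-\cS\cG\cM .
\]
Both resolvents have norm at most $1$ on $L^2_\sigma$. We have $\cG=\cG_0-\cG_0\cT\cG$, and $\cG=\cG_0-\cG\cT\cG_0$ on $H^1_\sigma$.

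It suffices to find $\lambda$ with $\operatorname{Re}\lambda>1$ and $0\ne v\in L^2_\sigma$ such that $v=\cK v$. Indeed, $z=-\cG\cM v$ then satisfies $z=-\cG_0(\cM v+\cT z)$, so that $z\in\cH_\sigma$. Moreover $\cS z=v\neq0$ and $\cL z=\lambda z$.

Let $P_l$ be the sharp projection onto $|\xi|\le R|k_1-k_2|/10$, let $P_h=I-P_l$, and write $\cK_{lh}=P_l\cK P_h$, and so on. By \eqref{Sdiv} and \eqref{sizes}, in the operator norm of $L^2_\sigma$,
\[
\cM=O(R^\alpha),\quad P_h\cS=O(R^{1-2\alpha}),\quad\cS\cG_0\cM=O(\eta^{-1}),\quad\cS\cG_0\cT=O(R^{-\alpha}).
\]
The range of $\cM P_l$ has frequencies of size $R$ and is annihilated by $P_l$. On fields with such frequencies, $\cT=O(\eta)$ and therefore $\cG-\cG_0=O(\eta)$. It follows that
\[
\cK_{hh}=O(\eta),\qquad\cK_{hl}=-\cS\cG_0\cM P_l+O(\eta^2)=O(\eta).
\]
From $\cK=-\cS\cG_0\cM+\cS\cG_0\cT\cG\cM$ we also get
\[
\cK_{lh}=-P_l\cS\cG_0\cM P_h+O(1),\qquad\cK_{ll}=P_l\cS\cG_0\cT\cG_0\cM P_l+O(\eta).
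\]
Eliminating $P_hv$ reduces $v=\cK v$ to $P_lv=\cF(\lambda)P_lv$, where
\[
\cF(\lambda)=\cK_{ll}+\cK_{lh}(I-\cK_{hh})^{-1}\cK_{hl}
\]
is analytic in $\lambda$. The estimates above show that $\cF=\cF_0+O(\eta)$, with
\begin{equation}\label{F0}
\cF_0v=P_l\cS\cG_0\na\cdot\tau,\qquad\tau=U\otimes z+\cS z\otimes W,\qquad z=\cG_0\cM P_lv .
\end{equation}

\emph{Step 4. The limit $R\to\infty$.} We claim that
\begin{equation}\label{Flim}
\cF(\lambda)\to\frac{Q}{\lambda^3+\lambda}\quad\text{in norm, uniformly for }|\lambda-\lambda_0|\le1 .
\end{equation}
Fix $\rho>4$. Suppose first that $\widehat v$ is supported in $|\xi|\ge\rho$. In $\tau$, only products of opposite carrier waves survive $P_l$, so $P_l\tau$ has frequencies at least $\rho-2$. Since $\|\tau\|\le C\|v\|$, we get $\|\cF_0v\|\le C\rho^{2-2\alpha}\|v\|$. The same bound holds for $Qv$.

Suppose next that $\widehat v$ is supported in $|\xi|\le\rho$. We replace the symbols of $\PP$, $\cS$, $\cG_0$ and $\na$ by their values at $\pm Rk_j$. Up to relative errors $O_\rho(R^{-1})$, this gives
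\[
U\simeq R^{-\alpha}\sum_j\psi(e_j+\bar e_j),\quad z\simeq R^\alpha\sum_j\psi\,(k_j\cdot v)\Big(\frac{ie_j}{\lambda-i}-\frac{i\bar e_j}{\lambda+i}\Big),\quad\cS z\simeq R^{1-2\alpha}z .
\]
The errors are measured in $L^2\cap L^\infty$ for $U$ and $W$, and in $L^2$ for $z$ and $\cS z$. They contribute $O_\rho(R^{-1})\|v\|$ to $\tau$ in $L^1\cap L^2$, which is negligible by \eqref{Sdiv}. By \eqref{hel}, the non-oscillatory part of the main term of $\tau$ is
\[
-\frac{2}{\lambda^2+1}\sum_j\psi^2(k_j\cdot v)(I-k_j\otimes k_j).
\]
The operator $\cS\na\cdot$ annihilates scalar multiples of $I$, and $\cG_0\to\lambda^{-1}$ on bounded sets of frequencies. Thus $\cF_0\to Q/(\lambda^3+\lambda)$ in norm on such $v$. Letting $\rho\to\infty$ proves \eqref{Flim}.

By \eqref{cubic}, $I-Q/(\lambda^3+\lambda)$ is not invertible at $\lambda_0$. It is invertible on the boundary of a small disc around $\lambda_0$. Suppose that $I-\cF$ were invertible on the whole disc for a sequence $R\to\infty$. The maximum principle would bound its inverse at $\lambda_0$ uniformly in $R$, contradicting \eqref{Flim}. So for large $R$ there is a $\lambda$ in the disc at which $I-\cF(\lambda)$ is not invertible. By \eqref{Flim} this operator is a compact perturbation of an invertible one, and so it has a nontrivial kernel.
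\end{proof}

From now on $W$, $U$ and $V$ are fixed. The group $e^{s\cL_0}$ is unitary on $L^2_\sigma$. It grows at most linearly on $\cH_\sigma$, since $\|\Lambda^{-1}\cT z\|\le C\|z\|$. Moreover $\cM\cS$ is compact on $\cH_\sigma$.

We use two standard facts about semigroups \cite[Sections IV.2 and V.3]{EN}. A compact perturbation of the generator does not change the essential growth bound. In a closed half-plane to the right of that bound the spectrum consists of finitely many eigenvalues of finite multiplicity, and removing their spectral subspaces moves the growth bound out of that half-plane. Hence there are $\frac12<b<a<1$ and a nonzero real projection $\Pi$ of finite rank, commuting with $e^{s\cL}$, such that on $\cH_\sigma$
\begin{equation}\label{dich}
\|e^{-s\cL}\Pi\|\le Ce^{-as},\qquad\|e^{s\cL}(I-\Pi)\|\le Ce^{bs}\qquad(s\ge0).
\end{equation}

We now define the background flow. Let $L$ be a large constant, to be fixed below, and put
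\[
\ell_n=e^{-\sqrt n},\qquad\Omega_n=n^2\ell_n^{-2\beta},\qquad A_n=\Omega_n\ell_n^{2-2\alpha},\qquad t_n=\sum_{k\ge n}\frac L{\Omega_k}.
\]
Let $x_c(t)$ be continuous with $x_c'=\Omega_n\ell_nV$ on $I_n=[t_{n+1},t_n]$. On $I_n$ we use the variables
\[
s=\Omega_n(t-t_{n+1})\in[0,L],\qquad y=(x-x_c(t))/\ell_n .
\]
Take $\chi_n\in C_c^\infty(0,L)$ with $0\le\chi_n\le1$, $\int|\chi_n'|\le2$ and $\chi_n\to1$ on $(0,L)$. Set
\[
\bar u=\Omega_n\ell_n\chi_n(s)U(y),\qquad\bar w=A_n\chi_n(s)W(y)\qquad(t\in I_n).
\]
These fields are smooth for $t>0$ and divergence free, and $\Lambda^{2\alpha}\bar u=\na\times\bar w$. The linearization of \eqref{MP} at $(\bar u,\bar w)$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tu'+\PP(\bar u\cdot\na u'+u'\cdot\na\bar u)+\Lambda^{2\alpha}u'=\na\times w',\qquad\na\cdot u'=0,\\
&\partial_tw'+\bar u\cdot\na w'+u'\cdot\na\bar w+2w'+\Lambda^{2\beta}w'=\na\times u'+\na\na\cdot w'.
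\end{aligned}\right.
\end{equation}
By the energy method it has an $H^\infty$ solution for $H^\infty$ data given at any positive time. On $I_n$ write $u'=\Omega_n\ell_nv_n(y,s)$ and $w'=A_nz_n(y,s)$. Then
\begin{align}
(\partial_s-V\cdot\na+\epsilon_n^{-1}\Lambda^{2\alpha})v_n&=\epsilon_n^{-1}\na\times z_n-\chi_n\PP\na\cdot(U\otimes v_n+v_n\otimes U),\label{vn}\\
(\partial_s-V\cdot\na+\mathcal D_n)z_n&=A_n^{-1}\na\times v_n-\chi_n\na\cdot(U\otimes z_n+v_n\otimes W),\label{zn}
\end{align}
where
\[
\epsilon_n=\Omega_n\ell_n^{2\alpha},\qquad\mathcal D_n=2\Omega_n^{-1}+n^{-2}\Lambda^{2\beta}-\mu_n\na\na\cdot,\qquad\mu_n=\ell_n^{-2}\Omega_n^{-1}.
\]
Note that $\mu_n\to\infty$ and that $\epsilon_n\to0$ faster than any power of $n$. Put $\omega_n=n^{-1}\epsilon_n^{1-1/\alpha}$. Then
\begin{equation}\label{An}
A_n^{-1}=n\,\Omega_n^{1/\alpha-2}\omega_n\le\omega_n/n .
\end{equation}
We measure the solution and its unstable component at the left end of $I_n$ by
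\[
N_n=\omega_n\|v_n(0)\|+\|z_n(0)\|_\cH,\qquad q_n=\|\Pi\PP z_n(0)\|_\cH .
\]
The next lemma transfers the instability of $\cL$ to the full linearized system.

\begin{lemma}\label{L32}
There are $L$, $K\ge2$, $n_0$ and $C$ with the following property. Let $n\ge n_0$, and let $(u',w')$ be an $H^\infty$ solution of \eqref{lin} on $I_n$ with $N_n<\infty$. Then
\begin{equation}\label{blk}
\sup_{0\le s\le L}\big(\omega_n\|v_n(s)\|+\|z_n(s)\|_\cH\big)\le CN_n .
\end{equation}
If moreover $N_n\le Kq_n$, then $N_{n-1}\le Kq_{n-1}$ and $q_{n-1}\ge e^{L/2}q_n$.
\end{lemma}

\begin{proof}
Normalize $N_n=1$. In Steps 1 and 2, $L$ is arbitrary and constants may depend on it. The symbol $o(1)$ refers to $n\to\infty$.

\emph{Step 1. Uniform bounds.} Let $H(s)=\exp\big(s(V\cdot\na-\epsilon_n^{-1}\Lambda^{2\alpha})\big)$, so that
\begin{equation}\label{heat}
\|\Lambda^\theta H(s)\|_{L^2\to L^2}\le C(\epsilon_n/s)^{\theta/(2\alpha)}\qquad(\theta\ge0).
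\end{equation}
Write $v_n=v^0+v^1+v^2$, where $v^0=H(s)v_n(0)$ and $v^1,v^2$ are the Duhamel integrals of the two terms on the right of \eqref{vn}. Let $\cY=L^2+L^\infty$. It contains $\dot H^\theta$ for $0\le\theta<\frac32$, and multiplication by a Schwartz function maps it to $L^2$.

Take $2\alpha-2<\theta<\min\{\alpha,\frac32\}$ in \eqref{heat}. This gives
\[
\|v^0\|_{L^2\cY}\le C\epsilon_n^{\theta/(2\alpha)}\omega_n^{-1}=o(1).
\]
Also $\omega_n\|v^0(s)\|\le1$ and $\omega_n\|v^0\|_{L^2H^1}\le C$. Young's inequality in time gives
\begin{equation}\label{v1}
\|\widehat{v^1}(\xi)\|_{L^2(0,s)}\le|\xi|^{1-2\alpha}\|\widehat z_n(\xi)\|_{L^2(0,s)},
\end{equation}
which bounds $v^1$ in $L^2\dot H^{2\alpha-2}$ by $z_n$ in $L^2\dot H^{-1}$. Finally, \eqref{heat} with $\theta=1,2$ gives, on every interval $(0,s)$,
\[
\omega_n\|v^1\|_{L^\infty H^1}\le\frac Cn\|z_n\|_{L^\infty\cH},\qquad\|v^2\|_{L^\infty L^2\cap L^2H^1}\le C\epsilon_n^{1/(2\alpha)}\|v_n\|_{L^2\cY}.
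\]
Put $Z=\sup_{[0,L]}\|z_n\|_\cH$. For large $n$, these estimates and \eqref{An} imply
\begin{gather}
\|v_n\|_{L^2(0,s;\cY)}\le C\|z_n\|_{L^2(0,s;\cH)}+o(1),\label{vY}\\
A_n^{-1}\|v_n\|_{L^2H^1}=o(1)(1+Z),\qquad\omega_n\|v_n(s)\|\le1+o(1)(1+Z).\label{vsmall}
\end{gather}
Since $\mathcal D_n$ is a nonnegative multiplier, the energy estimates for \eqref{zn} in $L^2$ and $\dot H^{-1}$ read
\begin{equation}\label{zest}
\begin{aligned}
\|z_n(s)\|&\le1+\int_0^s\|v_n\cdot\na W\|\,ds'+o(1)(1+Z),\\
\|\Lambda^{-1}z_n(s)\|&\le1+\int_0^s\big(\|U\|_{L^\infty}\|z_n\|+\|v_n\otimes W\|\big)ds'+o(1)(1+Z).
\end{aligned}
\end{equation}
By \eqref{vY} and Gronwall's inequality, $Z\le C$. This proves \eqref{blk}. The $L^2$ estimate also gives $\mu_n\|\na\cdot z_n\|^2_{L^2L^2}\le C$.

\emph{Step 2. Passage to the limit.} Consider normalized solutions along a sequence $n\to\infty$. By \eqref{zn}, $\partial_s\PP z_n$ is bounded in $L^2H^{-1}$. Along a subsequence, therefore, $\PP z_n(s)\rightharpoonup\zeta(s)$ in $\cH$ for every $s$, with $\zeta$ weakly continuous. Since $\mu_n\to\infty$, we have $(I-\PP)z_n\rightharpoonup0$ in $L^2L^2$.

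We claim that $v_n-\cS z_n\to0$ in $L^2\cY$. We already know that $v^0$ and $v^2$ tend to zero there. The difference $d=v^1-\cS z_n$ solves
\[
(\partial_s-V\cdot\na+\epsilon_n^{-1}\Lambda^{2\alpha})d=-(\partial_s-V\cdot\na)\cS\PP z_n,\qquad d(0)=-\cS z_n(0).
\]
On a fixed annulus $\rho\le|\xi|\le\rho^{-1}$ the datum is bounded in $L^2$ and the source in $L^2L^2$, so this part of $d$ tends to zero in $L^2L^2$. By \eqref{v1}, the part with $|\xi|<\rho$ is $O(\rho^{7/2-2\alpha})$ in $L^2L^\infty$, and the part with $|\xi|>\rho^{-1}$ is $O(\rho^{2\alpha-1})$ in $L^2L^2$. This proves the claim.

By the compactness of $\varphi\cS$ and dominated convergence, it follows that
\begin{equation}\label{strong}
\varphi v_n\to\varphi\cS\zeta\quad\text{in }L^2L^2\text{ for every Schwartz function }\varphi .
\end{equation}
We apply $\PP$ to \eqref{zn} and pass to the limit. This gives $\partial_s\zeta=\cL\zeta$ in the sense of distributions. Since $H^\infty_\sigma$ is a core for $\cL_0$, Duhamel's formula holds, and $\zeta(s)=e^{s\cL}\zeta(0)$.

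\emph{Step 3. Choice of $K$ and $L$.} In this step constants are independent of $K$ and $L$. Let $q=\|\Pi\zeta(L)\|_\cH$. Since $\|\zeta(0)\|_\cH\le1$, \eqref{dich} gives
\[
\|\zeta(s)\|_\cH\le C\big(e^{-a(L-s)}q+e^{bs}\big).
\]
Integration from $0$ to $s$ preserves a bound of this form. By \eqref{zest} and \eqref{strong}, it holds first for $\limsup\|z_n(s)\|$ and then for $\limsup\|\Lambda^{-1}z_n(s)\|$.

The pair $(v_{n-1},z_{n-1})(0)$ is obtained from $(v_n,z_n)(L)$ by a dilation and by multiplication with constants. All the factors tend to $1$, and so does $\omega_{n-1}/\omega_n$. This operation preserves weak limits and changes norms by a factor $1+o(1)$. Using \eqref{vsmall}, \eqref{dich} and the finite rank of $\Pi$, we conclude that
\begin{equation}\label{cone}
\limsup N_{n-1}\le C_1(q+e^{bL}),\qquad\lim q_{n-1}=q\ge c_1e^{aL}\lim q_n .
\end{equation}

Fix $K=\max\{2,3C_1\}$, and then $L$ with $c_1e^{aL}>Ke^{bL}$. Suppose the last assertion of the lemma failed for infinitely many $n$, and apply \eqref{cone} to the normalized counterexamples. They have $q_n\ge1/K$, so $q>e^{bL}$. Hence $\limsup N_{n-1}<Kq$ and $q>e^{L/2}\lim q_n$. Both conclusions then hold for large $n$ in the subsequence, which is a contradiction.
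\end{proof}

\begin{lemma}\label{L33}
Let $T=t_{n_0}$. The system \eqref{lin} has a nonzero real solution on $(0,T]$ such that $\|(u',w')(t)\|_{H^3}\le Ce^{-nL/4}$ for $t\in I_n$, $n\ge n_0$.
\end{lemma}

\begin{proof}
Approximating an element of the range of $\Pi$, choose a real $\zeta_*\in\cH_\sigma\cap H^\infty$ with $\|\zeta_*\|_\cH<2\|\Pi\zeta_*\|_\cH$. For $J>n_0$ solve \eqref{lin} on $[t_{J+1},T]$ with $v_J(0)=0$ and $z_J(0)=c_J\zeta_*$. By Lemma \ref{L32} and linearity, we can choose $c_J>0$ so that $q_{n_0}=1$. Then $N_n\le Ke^{-(n-n_0)L/2}$ for $n_0\le n\le J$. In particular $c_J\le Ce^{-JL/2}$. Since $\omega_n^{-1}\le e^{C\sqrt n}$, \eqref{blk} gives
\begin{equation}\label{low}
\|v_n(s)\|+\|z_n(s)\|\le Ce^{-nL/3},
\end{equation}
with $C$ independent of $J$.

Let $E_n=\|\na^3z_n\|^2+\epsilon_n\|\na^3v_n\|^2$. By \eqref{vn} and \eqref{zn},
\begin{align*}
\tfrac12E_n'+\|\Lambda^\alpha\na^3v_n\|^2\le{}&3\|\na U\|_{L^\infty}\|\na^3z_n\|^2+C\|v_n\|_{H^3}^2\\
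&+C\big(\|z_n\|_{H^2}+\|v_n\|_{H^4}\big)\|\na^3z_n\| .
\end{align*}
Recall that $\|\na U\|_{L^\infty}\le\frac1{20}$ and $\alpha>1$. Interpolation and \eqref{low} yield $E_n'\le\frac12E_n+Ce^{-2nL/3}$. Also $E_{n-1}(0)\le(1+o(1))E_n(L)$ and $E_J(0)\le Ce^{-JL}$. Therefore
\[
\sup_sE_n(s)\le C\sum_{k\ge n}e^{3(k-n)L/5}e^{-2kL/3}\le Ce^{-2nL/3}.
\]
Removing the factor $\epsilon_n$ and returning to the original variables costs at most $e^{C\sqrt n}$. So the stated $H^3$ bound holds uniformly in $J$.

On each $I_n$ the time derivatives are bounded in $H^{-1}$. Hence a subsequence converges as $J\to\infty$, weakly in $H^3$ at every $t>0$, to a solution of \eqref{lin}. The fields $z_{n_0}(0)$ are bounded in $\cH$ and so converge weakly there too. Thus the limit has $q_{n_0}=1$ and is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $(u',w')$ from Lemma \ref{L33}. Both pairs $(\bar u\pm u',\bar w\pm w')$ solve \eqref{MP} on $(0,T]$ with
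\begin{align*}
f&=\partial_t\bar u+\bar u\cdot\na\bar u+u'\cdot\na u',\\
h&=\partial_t\bar w+\bar u\cdot\na\bar w+2\bar w+\Lambda^{2\beta}\bar w-\na\times\bar u+u'\cdot\na w'.
\end{align*}
The terms $u'\cdot\na u'$ and $u'\cdot\na w'$ are bounded in $H^2$. On $I_n$, the remaining terms are $A_n\Omega_n$ times functions of $(y,s)$ that are bounded in $L^1(0,L;H^1)$, uniformly in $n$. For $0\le r<s_c\le1$, their norm in $L^1(I_n;H^r)$ is therefore at most
\[
CA_n\ell_n^{3/2-r}=Cn^2\ell_n^{s_c-r},
\]
which is summable. Similarly,
\[
\sup_{I_n}\big(\|\bar u\|^2+\|\bar w\|^2\big)+\int_{I_n}\big(\|\Lambda^\alpha\bar u\|^2+\|\Lambda^\beta\bar w\|^2\big)dt\le Cn^4\ell_n^{2s_c}.
\]
Hence both pairs are weak solutions and tend to zero in $L^2$ as $t\to0$. They are bounded in $H^3$ on each $[t_0,T]$, so they are continuous in $L^2$ and satisfy \eqref{en} there. Letting $t_0\to0$ gives the energy equality on $[0,T]$. The two solutions differ because $(u',w')\ne0$.
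\end{proof}

\section{The proof of Theorem \ref{T3}}\label{s4}

Let $\alpha_0,\beta_0$ be as in \eqref{ab0}, and put $\sigma=\beta_0/10$ and $\ve=\sigma/10$. We first regularize $g_1$ and $g_2$. For $r\ge1$ let
\[
G_i(r)=\sup_{\tau\ge1}\tau^{-\ve}g_i^2(\tau r),\qquad G=G_1G_2 .
\]
Then $G_i\ge g_i^2$, $G_i$ is non-decreasing, and $r^{-\ve}G_i(r)$ is non-increasing. In particular $G_i$ is continuous. Treating $\tau\le r$ and $\tau\ge r$ separately, we find $G_i(r)\le Cg_i^2(r^2)$. So \eqref{osg} implies
\begin{equation}\label{osgG}
\int_1^\infty\frac{dr}{rG(r)}=\infty .
\end{equation}
Define
\[
A(r)=\frac{r^{2\alpha_0}}{G_1(r)},\qquad B(r)=\frac{r^{2\beta_0}}{G_2(r)},\qquad N(r)=\frac{A(r)}r .
\]
A function of $r$ will also denote the Fourier multiplier obtained by putting $r=\jb\xi$. The symbols of $1+\cL_1^2$ and $1+\cL_2^2$ are at least $cA$ and $cB$, respectively.

\begin{lemma}\label{L41}
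For $0<\delta<\sigma$ there is a locally Lipschitz weight $\phi=1/y$ on $[1,\infty)$ such that
\[
0\le-ry'(r)\le\min\Big\{\sigma y(r),\frac\delta{G(r)}\Big\},\qquad c_\delta r^\sigma\le\phi(r)\le r^\sigma .
\]
\end{lemma}

\begin{proof}
Let $y(r)=1-\delta\int_1^r\frac{d\rho}{\rho G(\rho)}$ up to the first point $r_\delta$ at which $\sigma yG=\delta$. This point exists by \eqref{osgG}. For $r\ge r_\delta$ let $y(r)=y(r_\delta)(r_\delta/r)^\sigma$. On this range $yG$ is non-increasing, because $2\ve<\sigma$, and so $\sigma y\le\delta/G$. All the stated bounds follow.
\end{proof}

The following estimate is the main tool of this section.

\begin{lemma}\label{L42}
Let $u,w\in H^\infty$ be real, with $\na\cdot u=0$. With $C$ independent of $\delta$,
\begin{align}
|(u\cdot\na u,\phi^2u)|&\le C\delta\|\phi u\|\|A^{1/2}\phi u\|^2,\label{tu}\\
|(u\cdot\na w,\phi^2w)|&\le C\delta\sup_j\|\Delta_jN\phi u\|\,\|B^{1/2}\phi w\|^2\notag\\
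&\quad+C\delta\|\phi w\|\|B^{1/2}N\phi u\|\|B^{1/2}\phi w\|.\label{tw}
\end{align}
\end{lemma}

\begin{proof}
We have $2(u\cdot\na w,\phi^2w)=([\phi^2,u\cdot\na]w,w)$. Write $\zeta=\xi-\eta$, $R=\jb\xi$, $r=\jb\eta$ and $\rho=\jb\zeta$. Since $\eta\cdot\widehat u(\zeta)=\xi\cdot\widehat u(\zeta)$, symmetry in $\xi$ and $\eta$ gives
\[
|(u\cdot\na w,\phi^2w)|\le C\iint_{r\le R}m\,|\widehat{\phi u}(\zeta)||\widehat{\phi w}(\eta)||\widehat{\phi w}(\xi)|\,d\eta\,d\xi,
\]
where, by Lemma \ref{L41},
\[
m=\frac{r\,(\phi^2(R)-\phi^2(r))}{\phi(R)\phi(r)\phi(\rho)}\le2r\frac{\phi(R)}{\phi(\rho)}\big(y(r)-y(R)\big)\le2\delta\,\frac{\phi(R)}{\phi(\rho)}\,\frac{r\ln(R/r)}{G(r)} .
\]
Note that $\rho\le2R$, so $\phi(R)/\phi(\rho)\le C(R/\rho)^\sigma$. Also $G(R)/G(r)\le(R/r)^{2\ve}$.

If $r\ge R/2$, then $r\ln(R/r)\le R-r\le\rho$, and $m\le C\delta R^\sigma\rho^{1-\sigma}/G(R)$. If $r<R/2$, then $\rho\ge R/2$, and $m\le C\delta R^\sigma r^{1-\sigma}/G(R)$.

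Let $u_j=\|\Delta_j\phi u\|$ and $\tilde u_j=\sum_{|i-j|\le3}u_i$, and define $w_j,\tilde w_j$ in the same way. Young's convolution inequality gives
\begin{equation}\label{dy}
|(u\cdot\na w,\phi^2w)|\le C\delta\sum_j\frac{2^{\sigma j}}{G(2^j)}\sum_{k\le j+1}2^{(5/2-\sigma)k}(u_k\tilde w_j+w_k\tilde u_j)w_j .
\end{equation}
For $w=u$ this implies \eqref{tu}, since $r^{5/2}/G(r)\le A(r)$.

For \eqref{tw} we use $r^{5/2}/N(r)=r^{2\beta_0}G_1(r)$ and $\sigma<2\beta_0$. They give
\[
\frac{2^{\sigma j}}{G(2^j)}\sum_{k\le j+1}2^{(5/2-\sigma)k}u_k\le CB(2^j)\sup_k\|\Delta_kN\phi u\| .
\]
The same expression with $w_k$ in place of $u_k$ is at most $CB(2^j)N(2^j)\|\phi w\|$, because $BN=r^{5/2}/G$. Inserting both bounds in \eqref{dy} and applying the Cauchy--Schwarz inequality proves \eqref{tw}.
\end{proof}

In the next two lemmas $(u,w)$ is an $H^\infty$ solution of \eqref{LMP} on $[0,T)$, with $T<\infty$. The letter $M$ denotes constants that depend on $T$ and the data, but not on the parameter $\delta$ being chosen. Since $\|\na u\|\le C\|A^{1/2}u\|$, the energy identity gives $\|u\|+\|w\|\le M$.

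\begin{lemma}\label{L43}
We have $u\in L^\infty(0,T;H^{5/4})$ and $u\otimes u\in L^\infty(0,T;H^1)$.
\end{lemma}

\begin{proof}
Test the velocity equation with $\phi^2u$. Since $r\phi(r)\le r^{1+\sigma}\le CA^{1/2}(r)$, \eqref{tu} yields
\[
\frac d{dt}\|\phi u\|^2+\big(c-C\delta\|\phi u\|\big)\|A^{1/2}\phi u\|^2\le2\|\phi u\|^2+C\|w\|^2 .
\]
We have $\|\phi u_0\|\le\|u_0\|_{H^\sigma}$ for every $\delta$. So $\|\phi u\|\le M$ as long as $C\delta\|\phi u\|\le c/2$. Fix $\delta$ with $C\delta M<c/2$. By continuity the bound holds on $[0,T)$, and $A^{1/2}\phi u\in L^2L^2$. As $\phi\ge c_\delta r^\sigma$, this implies $u\in L^2H^{5/4+\ve}$.

Lemma \ref{L23} with $s=0$ now gives $u\in L^\infty H^{3/4-2\ve}$, and then $u\otimes u\in L^\infty H^{-4\ve}$ by \eqref{prod}. Duhamel's formula for $1+\cL_1^2$ gives
\begin{equation}\label{duh}
|\widehat u(t,\xi)|\le|\widehat u_0(\xi)|+\jb\xi\int_0^te^{-cA(\jb\xi)(t-\tau)}\big(|\widehat w|+|\widehat u|+|\widehat{u\otimes u}|\big)(\tau,\xi)\,d\tau .
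\end{equation}
Since $A(r)\ge cr^{5/2-\ve}$, it follows that $\|\Delta_ju(t)\|\le M2^{-(3/2-5\ve)j}$. This proves the first assertion, and \eqref{prod} gives the second.
\end{proof}

\begin{lemma}\label{L44}
We have $u\in L^2(0,T;H^{5/2-\beta_0+\ve})$ and $w\in L^2(0,T;H^{\beta_0+3\ve})$.
\end{lemma}

\begin{proof}
We use the weight again, with a new $\delta$. Let
\[
X(t)=\sup_{\tau\le t}\|\phi w(\tau)\|^2+\int_0^t\|B^{1/2}\phi w\|^2d\tau .
\]
Both $\phi$ and $B^{1/2}\phi$ are at most $r$. So \eqref{duh}, Lemma \ref{L43} and Young's inequality in time give
\begin{equation}\label{gain}
\sup_{\tau\le t}\sup_j\|\Delta_jN\phi u(\tau)\|^2+\int_0^t\|B^{1/2}N\phi u\|^2d\tau\le M+CX(t).
\end{equation}

Test the equation for $w$ with $\phi^2w$. The term $\na\na\cdot w$ has the good sign, and $|(\na\times u,\phi^2w)|\le\|u\|_{H^{1+2\sigma}}\|w\|\le M$. By \eqref{tw} and \eqref{gain},
\[
X(t)\le M_1+C\delta\big(M_1+X(t)\big)^{3/2},\qquad X(0)\le M_1,
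\]
with $M_1$ independent of $\delta$. Fix $\delta$ with $C\delta(3M_1)^{3/2}<M_1$. By continuity, $X\le2M_1$ on $[0,T)$.

Finally, $B^{1/2}\phi\ge c_\delta r^{\beta_0+\sigma-\ve}$ and $B^{1/2}N\phi\ge c_\delta r^{5/2-\beta_0+\sigma-2\ve}$. Since $\sigma=10\ve$, the lemma follows from the bound on $X$ and \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(u,w)$ be the maximal solution from Proposition \ref{PB}, and suppose that its lifespan $T$ is finite. After moving the initial time slightly, we may assume that it is an $H^\infty$ solution. By Lemma \ref{L44}, the coefficient $\Gamma_s$ in Lemma \ref{L23} is integrable on $(0,T)$. Hence $E_s$ is bounded, and so is $\|(u,w)\|_{H^s}$. This contradicts Proposition \ref{PB}.
\end{proof}

\appendix

\section{Dyadic blocks and Sobolev estimates}\label{aA}

For $N\ge0$, $S_N$ is the sharp Fourier projection onto $|\xi|\le2^N$. We put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. Bernstein's inequality takes the form
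\[
\|\Delta_jF\|_{L^\infty}\le C\|\widehat{\Delta_jF}\|_{L^1}\le C2^{3j/2}\|\Delta_jF\|.
\]
We also use the classical product law (see \cite[Chapter 2]{BCD})
\begin{equation}\label{prod}
\|F_1F_2\|_{H^{a+b-3/2}}\le C\|F_1\|_{H^a}\|F_2\|_{H^b},\qquad a,b<\tfrac32,\quad a+b>0 .
\end{equation}

\begin{lemma}\label{LA}
Let $\na\cdot u=0$, $s>0$, $0<p<\frac32$ and $1<q<\frac52$. Then
\[
|(u\cdot\na w,w)_{H^s}|\le C\big(\|u\|_{H^{5/2-p}}\|w\|_{H^{s+p}}+\|u\|_{H^{s+q}}\|w\|_{H^{5/2-q}}\big)\|w\|_{H^s}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\|[(1-\Delta)^{s/2},u\cdot\na]w\|\,\|w\|_{H^s}$. With $\zeta=\xi-\eta$,
\[
|\jb\xi^s-\jb\eta^s|\,|\eta|\le C\big(\jb\zeta\jb\eta^s+\jb\zeta^{s+1}\big).
\]
This follows from the mean value theorem if $|\zeta|\le|\eta|/2$, and from $|\xi|,|\eta|\le3|\zeta|$ otherwise. It remains to apply \eqref{prod} with $a+b=\frac32$ to the two resulting convolutions.
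\end{proof}

\section{Local well-posedness for \eqref{LMP}}\label{aB}

\begin{prop}\label{PB}
Under the assumptions of Theorem \ref{T3}, \eqref{LMP} has a unique maximal solution in $C([0,T);H^s)$, and $(\cL_1u,\cL_2w)\in L^2_{\rm loc}([0,T);H^s)$. It belongs to $C((0,T);H^m)$ for every $m$. If $T<\infty$, its $H^s$ norm is unbounded.
\end{prop}

\begin{proof}
For $m\ge s$, the Kato--Ponce inequality \cite{KP} and the bound $\|\na u\|\le C(\|u\|+\|\cL_1u\|)$ give
\[
\frac d{dt}\|(u,w)\|^2_{H^m}+\|(\cL_1u,\cL_2w)\|^2_{H^m}\le C\big(1+\|(\na u,\na w)\|_{L^\infty}\big)\|(u,w)\|^2_{H^m}.
\]
With this estimate, the Friedrichs construction in \cite[Appendix C]{WWY} applies unchanged. It gives a solution for a time depending only on the $H^s$ norm of the data, and uniqueness follows from an $L^2$ estimate.

The same inequality shows that $H^m$ regularity persists as long as the $H^s$ solution exists. Since $\beta>0$ and the $g_i$ grow more slowly than any power, an $H^m$ solution lies in $H^{m+\beta_0/2}$ at almost every time. Restarting at such times proves smoothness for $t>0$.
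\end{proof}

\end{document}
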